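\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}
\def\wind{\ind^\omega}
\def\nwind{\nind^\omega}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\wU{\mathrm{U}_\omega}
\def\U{\mathrm{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
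\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{quest}{Question}

\title{On the weight of types in flat stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Palac\'in and Shelah that, in a stable theory, a non-algebraic type of ordinal $\wU$-rank has finite weight and is non-orthogonal to a type of weight one, and of its corollary that flat theories are strong. Only the definition of $\omega$-forking and basic forking calculus are used. Furthermore, an example shows that finite character of $\omega$-independence, on which the original argument relies, can fail for a type of ordinal rank.
\end{abstract}

\maketitle

\section{Introduction}

The weight of a type measures how many independent tuples can fork with one of its realizations. In a superstable theory it is always finite, and a good part of dimension theory rests on this fact alone. A stable theory in which all finitary types have finite weight is called {\em strong}.

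Palac\'in and Shelah \cite{PS} introduced a strengthening of forking, called $\omega$-forking, together with the corresponding versions of superstability and of Lascar rank, namely {\em flatness} and the $\wU$-rank. Their main result is that, in any stable theory, a finitary type of ordinal $\wU$-rank has finite weight and, if it is not algebraic, is non-orthogonal to a type of weight one. In particular, flat theories are strong \cite[Theorem 3.20 and Corollary 3.21]{PS}. Their proof is an induction on the rank. It requires a combinatorial characterization of $k$-forking, symmetry and the Lascar inequalities for $\omega$-forking, canonical bases, internality and foreignness, hereditarily trivial types, and an existence theorem for regular types. The type of weight one is then supplied by a theorem of Hyttinen.

In this paper we give a direct proof. The key point, shown in Section 2, is that $k$ independent tuples which fork with $a$ make the type of $a$ $k$-fork. This can be read off the definition (Lemma \ref{L:Key}). An infinite independent set of such tuples can be cut into infinitely many infinite pieces, and so it gives an infinite $\omega$-forking chain. Hence there is no such set when the rank is an ordinal. The diagonal of a Morley sequence used in this lemma also appears in the proof of \cite[Proposition 2.8]{PS}, and similar arrays relate weight to burden and to strong dependence in the work of Adler \cite{Adler} and Usvyatsov \cite{Usv}.

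In the third section we pass from the absence of infinite sets to a finite bound, which yields the result (Theorem \ref{T:Main}). This step concerns ordinary forking only, and it is due to Hyttinen \cite{Hyt}; see \cite[Lemma 4.3.9 and Proposition 4.3.10]{Pil}, and \cite{Wag,OU} for simple and rosy theories. That it holds for one type at a time was noted by Sklinos \cite[Section 3]{Skl}. We prove it in full, following the idea of Hyttinen and the pattern of Goldie's argument for the uniform dimension of modules. The proof is arranged in two short lemmas, which give the bound and the types of weight one together.

The last section is not needed for the proof. It gives a second reason for avoiding the general theory of $\omega$-forking. We exhibit a type of finite $\wU$-rank, in a stable non-flat theory, for which finite character \cite[Theorem 2.12(2)]{PS} and the existence theorem for regular types \cite[Theorem 3.9]{PS} fail as stated. Both are used in the original proof of finite weight. All statements of \cite{PS} are quoted from its arXiv version.

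\section{Independent sets and $\omega$-forking}

Throughout, $T$ is a complete stable theory. Sets and tuples are taken from its monster model, imaginaries being allowed, and all tuples are finite. We use freely that forking independence is invariant, symmetric and transitive, that it satisfies extension and finite character, and that strong types are stationary. Besides this, the proof needs only the following basic facts, see \cite[Chapter 1]{Pil} or \cite[Chapter III]{She}.

\begin{fact}\label{F:Basic} Let $b$ be a tuple and $C$ a set.
\begin{enumerate}
\item A Morley sequence $(e_n)_{n<\omega}$ in $\stp(b/C)$ is an indiscernible set over $C$. If $\theta(x;b)$ forks over $C$, then $\{\theta(x;e_n)\}_{n<\omega}$ is $m$-inconsistent for some $m<\omega$.
\item There is no increasing chain $(D_i)_{i<|T|^+}$ with $b\nind_{D_i}D_{i+1}$ for all $i$.
\end{enumerate}
\end{fact}

\subsection{Flatness and rank} We start by recalling the notions from \cite[Section 2]{PS}.

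\begin{defn}
Let $k\ge 1$. A partial type $\pi(x)$ {\em skew $k$-divides} over $A$ if, for some $A$-indiscernible sequence $(c_n)_{n<\omega}$ and some formula $\varphi(x;y_0,\ldots,y_{k-1})$, it implies $\varphi(x;c_0,c_2,\ldots,c_{2k-2})$ as well as $\neg\varphi(x;c_{i_0},\ldots,c_{i_{k-1}})$ for every other choice of indices $i_0<\dots<i_{k-1}<2k$. It {\em $k$-forks} over $A$ if it implies a finite disjunction of formulas which skew $k$-divide over $A$, and it {\em $\omega$-forks} over $A$ if this happens for all $k$. The notation $a\wind_A B$ means that $\tp(a/AB)$ does not $\omega$-fork over $A$.
\end{defn}

Clearly, if $\pi$ $k$-forks over $A$, then any partial type implying $\pi$ $k$-forks over any subset of $A$.

\begin{defn}
The theory $T$ is {\em flat} if, given $a$ and $B$, there is always a finite $B_0\subseteq B$ with $a\wind_{B_0}B$. The {\em $\wU$-rank} is the foundation rank of $\omega$-forking among complete types: $\wU(p)\ge\alpha+1$ when some extension of $p$ of rank at least $\alpha$ $\omega$-forks over the domain of $p$.
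\end{defn}

All we need about this rank is that a type which starts an infinite chain of $\omega$-forking extensions has rank $\infty$, since ordinals cannot decrease forever.

\subsection{Producing $\omega$-forking chains} The next lemma is the heart of the proof.

\begin{lemma}\label{L:Key}
Suppose that $b_0,\ldots,b_{k-1}$ are independent over $C$ and that $a\nind_C b_i$ for each $i<k$. Then $\tp(a/Cb_0\ldots b_{k-1})$ $k$-forks over $C$.
\end{lemma}
\begin{proof}
Let $q$ be this type and put $b=b_0\ldots b_{k-1}$. For each $i$, choose $\varphi_i(x;b_i)\in q$ forking over $C$; any parameters from $C$ may be absorbed into $b_i$. Then
$$
\theta(x;b)=\bigvee_{i<k}\varphi_i(x;b_i)
$$
also forks over $C$. Take a Morley sequence $(e_n)_{n<\omega}$ in $\stp(b/C)$, and write $e_n=e_{n,0}\ldots e_{n,k-1}$. The diagonal entries $e_{0,0},\ldots,e_{k-1,k-1}$ are independent over $C$, and $e_{i,i}$ realizes $\stp(b_i/C)$. By stationarity, after applying an automorphism over $\acl(C)$, we may assume that $e_{i,i}=b_i$ for all $i<k$. Thus $q$ implies $\theta(x;e_n)$ for all $n<k$.

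On the other hand, the set $\{\theta(x;e_n)\}_{n<\omega}$ is $m$-inconsistent for some $m$, by Fact \ref{F:Basic}(1). Hence $q$ implies the disjunction of the finitely many formulas
$$
\chi_S(x)=\bigwedge_{n<k}\theta(x;e_n)\wedge\bigwedge_{n\in S}\neg\theta(x;e_n),
$$
where $S$ ranges over the $k$-element subsets of $\{k,\ldots,2k+m-1\}$.

It remains to see that each $\chi_S$ skew $k$-divides over $C$. Re-enumerate the indiscernible set $(e_n)_{n<\omega}$ so that $e_0,\ldots,e_{k-1}$ occupy the even places below $2k$, and the $e_n$ with $n\in S$ the odd ones. Every increasing $k$-tuple of places below $2k$, other than $(0,2,\ldots,2k-2)$, contains an odd place. So this sequence and the formula $\bigwedge_{j<k}\theta(x;y_j)$ are as required.
\end{proof}

\begin{prop}\label{P:Chain}
Let $A\subseteq C$, and let $I$ be an infinite $C$-independent set of tuples, each of which forks with $a$ over $C$. Then $\wU(a/A)=\infty$, and $T$ is not flat.
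\end{prop}
\begin{proof}
If $J\subseteq I$, then $I\setminus J$ is independent over $CJ$. Each $b\in I\setminus J$ still forks with $a$ over $CJ$, by transitivity, as $b\ind_C J$. Therefore Lemma \ref{L:Key} gives:
\begin{itemize}
\item[$(*)$] if $J\subseteq J'\subseteq I$ and $J'\setminus J$ is infinite, then $\tp(a/CJ')$ $\omega$-forks over $CJ$.
\end{itemize}
Choose subsets $\emptyset=J_0\subseteq J_1\subseteq\cdots$ of $I$ with all $J_{n+1}\setminus J_n$ infinite. By $(*)$, the types $\tp(a/A),\tp(a/CJ_1),\tp(a/CJ_2),\ldots$ form a chain of $\omega$-forking extensions, and so $\wU(a/A)=\infty$. Also by $(*)$, the type $\tp(a/CI)$ $\omega$-forks over every finite subset of $CI$, and so $T$ is not flat.
\end{proof}

\section{Searching for types of weight one}

In this section we fix a type $p=\tp(a/A)$.

\subsection{Witnesses} It is convenient to name the configurations counted by the weight.

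\begin{defn}
A {\em witness} for $p$ is a pair $(C,I)$ such that $A\subseteq C$, $a\ind_A C$, and $I$ is a $C$-independent set of tuples, each forking with $a$ over $C$. Its {\em size} is $|I|$, and the {\em weight} $w(p)=w(a/A)$ is the supremum of these sizes. The witness is {\em reduced} if $w(b/C)=1$ for all $b\in I$.

A witness $(D,J)$ {\em extends} $(C,I)$ if $C\subseteq D$, $I\subseteq J$ and $I\ind_C D$. The extension is {\em proper} if $I\neq J$.
\end{defn}

Extension of witnesses is reflexive and transitive. It is immediate from the definition that a type has weight zero exactly when it is algebraic, and that a non-forking extension of a type of weight one has weight one. Unless otherwise stated, witnesses are for $p$.

\begin{lemma}\label{L:Wit} Witnesses have the following properties:
\begin{enumerate}
\item If $(C,I)$ and $(D,K)$ are witnesses with $C\subseteq D$ and $I\ind_C DK$, then $I\cap K=\emptyset$ and $(D,I\cup K)$ is a witness extending $(C,I)$.
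\item If all witnesses have finite size, then every non-empty class of witnesses has a member without proper extensions in the class.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $b\in I$ we have $a\nind_A Cb$ and $a\ind_A D$, whence $a\nind_D b$. Both $I$ and $K$ are independent over $D$, and $I\ind_D K$. As their members are not algebraic over $D$, the two sets are disjoint, and their union is independent over $D$.

(2) Otherwise there is a chain $(C_n,I_n)_{n<\omega}$ of proper extensions. Let $C=\bigcup_n C_n$. By finite character, $a\ind_A C$ and $I_n\ind_{C_n}C$. By (1) with $K=\emptyset$, each $(C,I_n)$ is a witness. Hence $(C,\bigcup_n I_n)$ is a witness of infinite size.
\end{proof}

\subsection{Exchange and splitting} The first lemma is the usual exchange argument behind the additivity of weight.

\begin{lemma}\label{L:Exch}
A reduced witness of finite size $n<w(p)$ has a proper extension.
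\end{lemma}
\begin{proof}
Let $(C,I)$ be the witness, with $I=\{b_0,\ldots,b_{n-1}\}$, and let $(B,K)$ be a witness of size $n+1$. Moving the latter over $Aa$, we may assume that $BK\ind_{Aa}CI$. By transitivity, $B\ind_A CIa$ and $C\ind_A BKa$. So the set $D=BC$ satisfies $a\ind_A D$, $I\ind_C D$ and $K\ind_B D$. In particular, $(D,I)$ and $(D,K)$ are witnesses.

We find sets $K=K_0\supseteq\dots\supseteq K_n$ with $K_i\ind_D b_{<i}$, removing at most one tuple at each step. Given $K_i$, let $K_{i+1}\subseteq K_i$ be maximal such that
$$
b_i\ind_D b_{<i}K_{i+1};
$$
note that the empty set has this property. Then $K_{i+1}\ind_D b_{\le i}$ by transitivity. Put $E=Db_{<i}K_{i+1}$, so that $b_i\ind_C E$. The set $K_i\setminus K_{i+1}$ is independent over $E$, because $K_i$ is independent over $Db_{<i}$, and each of its members forks with $b_i$ over $E$ by maximality. Since $w(b_i/C)=1$, it has at most one member.

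Thus $K_n$ is non-empty and $I\ind_C DK_n$. By Lemma \ref{L:Wit}(1), the pair $(D,I\cup K_n)$ is a proper extension of $(C,I)$.
\end{proof}

The second lemma says that a new tuple can either be given weight one or be replaced by two.

\begin{lemma}\label{L:Split}
If a witness $(C,I)$ has a proper extension, then it has an extension $(D,J)$ such that $J\setminus I$ consists either of one tuple of weight one over $D$, or of two tuples.
\end{lemma}
\begin{proof}
Let $(B,I\cup\{b\})$ be a proper extension. Call a set $D\supseteq B$ {\em admissible} if
$$
a\ind_A D\quad\text{and}\quad I\ind_C Db.
$$
The set $B$ is admissible, and so is the union of any chain of admissible sets. Hence, by Fact \ref{F:Basic}(2), there is an admissible $D$ such that $b\ind_D D'$ for every admissible $D'\supseteq D$. As $a\nind_A Bb$, the pair $(D,\{b\})$ is a witness. If $w(b/D)=1$, we are done by Lemma \ref{L:Wit}(1).

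Otherwise $w(b/D)\ge 2$, so there is a witness $(E,\{d_0,d_1\})$ of size two for $\tp(b/D)$. Moving it over $Db$, we may assume that $Ed_0d_1\ind_{Db}aI$. Since $E\ind_D b$ and $D$ is admissible, transitivity yields
$$
a\ind_A E\quad\text{and}\quad I\ind_C Ed_0d_1b.
$$
For $i<2$ we have $b\nind_D Ed_i$, so $Ed_i$ is not admissible. It satisfies the second condition of admissibility, and therefore $a\nind_A Ed_i$, that is, $a\nind_E d_i$. Thus $(E,\{d_0,d_1\})$ is also a witness for $p$, and Lemma \ref{L:Wit}(1) gives the extension $(E,I\cup\{d_0,d_1\})$.
\end{proof}

\begin{prop}[Hyttinen]\label{P:Hyt}
Assume that all witnesses for $p$ have finite size. Then there is a reduced witness of size $w(p)$. In particular $w(p)$ is finite and, if $p$ is not algebraic, then $p$ is non-orthogonal to a type of weight one.
\end{prop}
\begin{proof}
The witness $(A,\emptyset)$ is reduced. So, by Lemma \ref{L:Wit}(2), there is a reduced witness $(C,I)$ with no reduced proper extension. Suppose that $|I|<w(p)$. Consider the class of those extensions of $(C,I)$ which admit a proper extension; it contains $(C,I)$ by Lemma \ref{L:Exch}. Choose a member $(C',I')$ without proper extensions in this class, and let $(D,J)$ be the extension of $(C',I')$ given by Lemma \ref{L:Split}.

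If $J\setminus I'$ had two members $d_0,d_1$, then $(D,I'\cup\{d_0\})$ would belong to the class, against the choice of $(C',I')$. So $J\setminus I'=\{b\}$ with $w(b/D)=1$. Since $I\ind_C D$, the pair $(D,I\cup\{b\})$ is then a reduced proper extension of $(C,I)$, a contradiction.

Hence $w(p)=|I|<\omega$. If $p$ is not algebraic, then $I$ contains some $b$, and $\stp(b/C)$ has weight one and is non-orthogonal to $p$.
\end{proof}

\subsection{Types of ordinal rank} The theorem of Palac\'in and Shelah now follows at once. Algebraic types are orthogonal to every type, so their exclusion from the second assertion is implicit in \cite{PS}.

\begin{theorem}\label{T:Main}
In a stable theory, let $p$ be a finitary complete type with $\wU(p)<\infty$. Then $w(p)$ is finite. Moreover, unless it is algebraic, $p$ is non-orthogonal to a type of weight one.
\end{theorem}
\begin{proof}
By Proposition \ref{P:Chain}, all witnesses for $p$ have finite size. Apply Proposition \ref{P:Hyt}.
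\end{proof}

\begin{cor}
If $T$ is flat, then it is strong.
\end{cor}
\begin{proof}
By Proposition \ref{P:Chain}, no type has a witness of infinite size. Apply Proposition \ref{P:Hyt} again.
\end{proof}

\section{Failure of finite character}

A type may $k$-fork for a different reason for each $k$, and so $\omega$-forking need not be visible over finitely many parameters. We conclude by showing that this happens even in finite $\wU$-rank.

\begin{expl}\label{E:Grid}
Let $T$ be the theory of the set $\prod_{n\ge1}\omega^n$ with the following equivalence relations $E_{n,i}$, for $i<n<\omega$: two points $x$ and $y$ are $E_{n,i}$-equivalent if $x_m=y_m$ for all $m<n$ and $x_n(i)=y_n(i)$. We call $n$ the {\em level} of $E_{n,i}$. By the usual back-and-forth argument $T$ eliminates quantifiers. So it is stable, and it has a unique $1$-type $p$ over $\emptyset$.

Fix $a\models p$. Let $Z$ be the set of all classes $a/E_{n,i}$, and $Z_n$ the finite set of those of level at most $n$. Since $Z_n$ is definable over any class in $Z\setminus Z_n$, the set $Z\cap\acl(B)$ is either finite or the whole of $Z$, for any $B$. By quantifier elimination, the canonical base of $\stp(a/B)$ is interdefinable with $(Z\cup\{a\})\cap\acl(B)$.
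\end{expl}

\begin{lemma}\label{L:Grid}
In this theory, a global type which is invariant over $\acl(BZ_n)$ does not $(N+1)$-fork over $B$, where $N=|Z_n|$.
\end{lemma}
\begin{proof}
For a global type it suffices to exclude skew $(N+1)$-dividing. So let $(c_m)_{m<\omega}$ be $B$-indiscernible. Choosing representatives and using Ramsey's theorem and compactness, we may assume that it consists of real tuples and is an indiscernible set over a model $M$ with $B\subseteq M^{\mathrm{eq}}$.

If a class in $Z_n$ contains entries of two terms of the sequence, then by indiscernibility it contains entries of all of them, in the same coordinates. Hence there is a set $J$ of at most $N$ indices such that all $c_m$ with $m\notin J$ meet each class of $Z_n$ in the same coordinates. Choose $a'$ in the intersection of the classes of $Z_n$, such that its classes of level $n+1$ avoid $M$ and the sequence. By quantifier elimination, $(c_m)_{m\notin J}$ is indiscernible over $Ma'(c_m)_{m\in J}$. It is then indiscernible over the algebraic closure of this set, which contains $\acl(BZ_n)$.

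Now take $j\le N$ with $2j,2j+1\notin J$. Replacing $c_{2j}$ by $c_{2j+1}$ does not change the type of $c_0c_2\ldots c_{2N}$ over $\acl(BZ_n)$. An invariant type cannot separate these two tuples, as skew dividing would require.
\end{proof}

Recall from \cite{PS} that a type is {\em $\omega$-minimal} if all its forking extensions $\omega$-fork.

\begin{prop}\label{P:Grid} In Example \ref{E:Grid} the following statements hold:
\begin{enumerate}
\item $a\nwind Z$, although $a\wind Z'$ for every finite $Z'\subseteq Z$.
\item $0<\wU(p)<\omega$.
\item If $a\wind B$ and $a\nind_B c$, then $\tp(c/B)$ is not $\omega$-minimal.
\end{enumerate}
\end{prop}
\begin{proof}
We claim that $a\nwind B$ if and only if $Z\subseteq\acl(B)$. If $Z\not\subseteq\acl(B)$, then the global non-forking extension of $\stp(a/B)$ is invariant over some $Z_n$, and Lemma \ref{L:Grid}, with empty base, gives $a\wind B$. Conversely, the $n$ classes of $a$ of level $n$ are independent over $Z_{n-1}$, and each forks with $a$ over $Z_{n-1}$. By Lemma \ref{L:Key}, some formula in $\tp(a/Z_n)$ $n$-forks over $Z_{n-1}$, and so over $\emptyset$. If $Z\subseteq\acl(B)$, this formula has finitely many $B$-conjugates, and $\tp(a/B)$ implies their disjunction. As $n$ is arbitrary, the claim follows.

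This gives (1). It also gives (2), since $p$ has $\omega$-forking extensions and all of them have Lascar rank, and hence $\wU$-rank, at most one.

For (3), the description of canonical bases yields a member of $Z\cup\{a\}$ lying in $\acl(Bc)\setminus\acl(B)$. As $Z\subseteq\dcl(a)$ and $Z\not\subseteq\acl(B)$, it can be taken in some $Z_n$. Then $\tp(c/BZ_n)$ forks over $B$. However, it does not $\omega$-fork over $B$, by Lemma \ref{L:Grid} applied to any of its global non-forking extensions.
\end{proof}

Part (1) contradicts finite character as stated in \cite[Theorem 2.12(2)]{PS}. Parts (2) and (3) contradict \cite[Theorem 3.9]{PS}, which would provide $B$ and $c$ with $a\wind B$, $a\nind_B c$ and $\tp(c/B)$ regular and $\omega$-minimal. The proof above also shows that $\tp(a/Z)$ $\omega$-forks over every $Z_n$. So the theory is not flat, and the example does not decide whether these statements hold in flat theories. In particular, we leave open the following:

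\begin{quest}
Let $T$ be flat and let $a$ be a finite tuple. If $a\wind_A B'$ for all finite $B'\subseteq B$, does it follow that $a\wind_A B$?
\end{quest}

\end{document}
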